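\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\vare}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}

\theorembodyfont{\em}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\theorembodyfont{\rm}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

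\title{\bfseries\Large The converse of the central limit theorem\\ on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-14mm}

\begin{abstract}
Necessary and sufficient conditions are found for the row products of a triangular array on a nilpotent Lie group to converge to a heat kernel measure, with no commutativity, symmetry or moment assumption. The result holds under an irreducibility condition, which is satisfied by the Heisenberg group, the free nilpotent groups and the unitriangular groups. It shows that convergence of the row products alone forces the whole process of centred partial products to converge to Brownian motion. On the Heisenberg group all limit laws with a Gaussian horizontal part are classified, and all relations between convolution products of absolutely continuous Gaussian measures are determined.
\end{abstract}

\section{Introduction}

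The Lindeberg--Feller theorem says exactly when a sum of many small independent random vectors is asymptotically normal. On a Lie group the sufficiency half of this theorem is well understood (see Wehn \cite{WEH}, Feinsilver \cite{FEI}, Heyer and Pap \cite{HP}). The necessity half is much less so. As far as we know, the available converse theorems assume either that the laws in a row commute (Siebert \cite{SIE}, Pap \cite{PAP93,PAP99}) or that the entire process of partial products converges \cite{FEI,HP}.

The difficulty is already visible on the Heisenberg group $\HH$, which is $\RR^2\times\RR$ with the product
$$
 (x,z)(x',z')=\Big(x+x',\,z+z'+\tfrac12(x_1x_2'-x_2x_1')\Big).
$$
Pap \cite{PAP02} in the symmetric case, and Barczy and Pap \cite{BP} in general, decided when the convolution of \emph{two} Gaussian measures on $\HH$ is Gaussian. This happens only exceptionally. Their theorems leave open whether the effects of noncommutativity can cancel in a long product, or be compensated by jumps. Cram\'er's theorem cannot settle this, since it is false on $\HH$ (see Remark \ref{CRAMER}). We show that neither cancellation nor compensation occurs, on $\HH$ and on a large class of nilpotent groups of arbitrary step.

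Let $G$ be a non-Abelian simply connected nilpotent Lie group with Lie algebra $\fg$ and unit $e$. Put $\fg_1:=\fg$, $\fg_{j+1}:=[\fg,\fg_j]$ and $G_j:=\exp\fg_j$. Let $V$ be a linear complement of $\fg_2$, and let $Y_1,\dots,Y_d$ be a basis of $V$, which we declare orthonormal. Fix a norm $|\cdot|$ on $\fg$ extending that of $V$, and let $Y_0\in\fg$ be arbitrary. Let $(Z(t))_{t\geq0}$ be the Brownian motion on $G$ starting at $e$ with generator
\begin{equation}\label{GEN}
 N=Y_0+\frac12\sum_{i=1}^dY_i^2,
\end{equation}
and let $\gamma$ be the law of $Z(1)$. Every sub-Laplacian of a stratified group has this form.

Let $\Lambda$ be the space of linear functionals on $\fg$ vanishing on $V+\fg_3$. For $\lambda\in\Lambda$ define the skew-symmetric operator $J_\lambda$ on $V$ by $\la J_\lambda x,y\ra=\lambda([x,y])$. Write its polar decomposition as $J_\lambda=(\sgn J_\lambda)|J_\lambda|$, with $\sgn J_\lambda=0$ on $\ker J_\lambda$. Our irreducibility condition is
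\begin{itemize}
 \item[(R)] the only symmetric operators on $V$ commuting with $\sgn J_\lambda$ for all $\lambda\in\Lambda$ are the scalars.
\end{itemize}
It holds, for every choice of $Y_1,\dots,Y_d$, on $\HH$, on all groups with $d=2$, on all free nilpotent groups and on all groups of unitriangular matrices (see Remark \ref{RREM}).

An \emph{array} is a family $X_{n,k}$, $1\leq k\leq k_n$, $n\geq1$, of random elements of $G$ which are independent for each fixed $n$. Put
$$
 S_{n,k}:=X_{n,1}\cdots X_{n,k},\qquad S_{n,0}:=e,\qquad S_n:=S_{n,k_n}.
$$
The \emph{horizontal part} $x_{n,k}$ of $X_{n,k}$ is the $V$-component of $\log X_{n,k}$. The array is \emph{horizontally infinitesimal} if $\max_k\PP(|x_{n,k}|>\vare)\to0$ for every $\vare>0$. Every infinitesimal array has this property. A \emph{centring} is a family of nonrandom $g_{n,k}\in G$, $0\leq k\leq k_n$, with $g_{n,0}=e$ and $g_{n,k_n}\to e$. A \emph{clock} is a family $0=t_{n,0}<\dots<t_{n,k_n}=1$ whose steps $\tau_{n,k}:=t_{n,k}-t_{n,k-1}$ satisfy $\max_k\tau_{n,k}\to0$. Convergence in law is denoted by $\Rightarrow$.

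\begin{Thm}\label{MAIN}
Assume {\rm(R)}. For a horizontally infinitesimal array the following are equivalent.
\begin{itemize}
 \item[{\rm(i)}] $S_n\Rightarrow\gamma$.
 \item[{\rm(ii)}] There are a centring and a clock such that $U_{n,k}:=\log\big(g_{n,k-1}X_{n,k}g_{n,k}^{-1}\big)$ satisfy
 \begin{align}
  &\sum_k\PP(|U_{n,k}|>\vare)\to0\qquad\text{for all }\vare>0,\tag{L1}\\
  &\sum_k\Big|\EE\big(U_{n,k};|U_{n,k}|\leq1\big)-\tau_{n,k}Y_0\Big|\to0,\tag{L2}\\
  &\sum_{k:\,t_{n,k}\leq t}\EE\big(U_{n,k}\otimes U_{n,k};|U_{n,k}|\leq1\big)
    \to t\sum_{i=1}^dY_i\otimes Y_i\qquad\text{for all }t\in[0,1].\tag{L3}
 \end{align}
 \item[{\rm(iii)}] There are a centring and a clock such that the step process with value $S_{n,k}\,g_{n,k}^{-1}$ from time $t_{n,k}$ onwards converges in law to $(Z(t))_{t\in[0,1]}$ in the Skorokhod space $D([0,1],G)$.
\end{itemize}
If $Y_0=0$ and each $X_{n,k}$ has the same law as its inverse, then one can take $g_{n,k}=e$.
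\end{Thm}

The new implication is (i)$\Rightarrow$(ii). In $\RR^d$, $d\geq2$, its analogue is false: the limit of the sums records the total covariance, but not the order in which it was accumulated. Here a limit theorem at a single time implies the invariance principle. For example, let $x_{n,k}$ be an infinitesimal array of symmetric vectors in $\RR^d$, $d\geq2$. Suppose that $\big(\sum_kx_{n,k},\frac12\sum_{j<k}x_{n,j}\wedge x_{n,k}\big)$ converges in law to a standard Wiener process at time $1$ together with its L\'evy area. Then, for a suitable clock, the partial sums converge to the Wiener process.

The second part of the paper treats groups of step two, where we allow Gaussian limits of any rank. Theorem \ref{STEP2} gives the necessity of the Lindeberg condition on all such groups, without (R). On $\HH$ we go beyond Gaussian limits. Theorem \ref{CLASS} parametrizes all limit laws with a Gaussian horizontal part, shows that the parameters are unique, and gives a necessary and sufficient condition for convergence to each of these laws. Theorem \ref{CONV} then extends the absolutely continuous case of the convolution theorem of \cite{BP} to any number of factors on either side.

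Let us indicate what is borrowed. Lemmas \ref{FCLT} and \ref{MED} are standard. Formula \eqref{FT} is the classical formula for the second Wiener chaos \cite[Chapter 6]{JAN}, and for constant covariance it is evaluated explicitly in \cite{BP}. The Volterra argument in Lemma \ref{AREA} comes from the Liv\v{s}ic--Brodski\u{\i} theory \cite{BRO}. Theorem \ref{CLASS} uses the uniqueness theorem of de Branges \cite{DB}. The proof of Theorem \ref{MAIN} does not use that theorem. It rests on a trace identity (Lemma \ref{RIGID}), suggested by the Krein--de Branges formula for the exponential type, and on an induction along the lower central series. Uniqueness of the embedding of a Gaussian measure into a convolution \emph{semigroup} is due to Pap \cite{PAP94} and Neuenschwander \cite{NEU}. Their results concern stationary increments, for which the question of the order of the factors does not arise.

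\section{Preliminaries}\label{PREL}

Except in Section \ref{PROOF}, $V$ may be any complement of $\fg_2$ with any inner product. We identify symmetric operators on $V$ with symmetric elements of $V\otimes V$.

A \emph{covariance path} is a function $C(t)=\int_0^tA(s)\,\dd s$, $t\in[0,1]$, where the $A(s)$ are positive semidefinite operators on $V$ and $\tr A(s)$ is a positive constant. Given $C$, let $W$ be the continuous centred Gaussian process in $V$ with independent increments such that $W(t)$ has covariance $C(t)$. Let $\cH$ be the Hilbert space of functions $f:[0,1]\to V$, modulo null elements, with the inner product
$$
 (f,g):=\int_0^1\la f(t),A(t)g(t)\ra\,\dd t .
$$
The Wiener integral $I(f):=\int_0^1\la f,\dd W\ra$ is an isometry on $\cH$. Vectors $u\in V$ are also regarded as constant functions, so that $I(u)=\la u,W(1)\ra$.

All auxiliary variables with index $(n,k)$ below are Borel functions of $X_{n,k}$, so they are independent within each row. A family $(\rho_{n,k})$ is \emph{rare} if $\sum_k\PP(\rho_{n,k}\neq0)\to0$. A family $(\eta_{n,k})$ is \emph{negligible} if $\EE\eta_{n,k}=0$, $\max_k\|\eta_{n,k}\|_\infty\to0$ and $\sum_k\EE|\eta_{n,k}|^2\to0$. Both classes are closed under addition.

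Suppose that the array is horizontally infinitesimal and that
\begin{equation}\label{HOR}
 \sum_kx_{n,k}\Rightarrow\mathcal N(a,\Sigma),\qquad\Sigma\neq0 .
\end{equation}
Taking the horizontal part is a homomorphism, so \eqref{HOR} holds whenever $S_n$ converges to a law with horizontal marginal $\mathcal N(a,\Sigma)$. By the classical criterion for normal convergence \cite[Theorem 5.15]{KAL}, applied to linear functionals, there are $\vare_n\to0$ with the following properties. Put
$$
 b_{n,k}:=\EE\big(x_{n,k};|x_{n,k}|\leq\vare_n\big),\qquad
 \xi_{n,k}:=x_{n,k}\bone_{\{|x_{n,k}|\leq\vare_n\}}-b_{n,k}.
$$
Then $(x_{n,k}-b_{n,k}-\xi_{n,k})$ is rare, $\sum_kb_{n,k}\to a$ and $\sum_k\EE\,\xi_{n,k}\otimes\xi_{n,k}\to\Sigma$. We use the clock for which $\tau_{n,k}$ is proportional to $\EE|\xi_{n,k}|^2+(nk_n)^{-1}$, and we set
$$
 W_n(t):=\sum_{k:\,t_{n,k}\leq t}\xi_{n,k},\qquad
 C_n(t):=\sum_{k:\,t_{n,k}\leq t}\EE\,\xi_{n,k}\otimes\xi_{n,k}.
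$$
The increments of $C_n$ are positive semidefinite, and $\tr C_n(t)\to t\tr\Sigma$ uniformly. Hence every subsequence has a further subsequence along which $C_n$ converges uniformly to a covariance path $C$ with $C(1)=\Sigma$.

\begin{Lem}\label{FCLT}
Let $U_{n,k}$ be rowwise independent elements of $\fg$. Suppose that, for some clock, {\rm(L1)} and {\rm(L2)} hold, and {\rm(L3)} holds with a covariance path $C(t)$ on the right. Then, in the Skorokhod space,
$$
 \Big(\sum_{k:\,t_{n,k}\leq t}U_{n,k},\ \prod_{k:\,t_{n,k}\leq t}\exp U_{n,k}\Big)
 \Rightarrow\big(tY_0+W(t),\,Z_C(t)\big),
$$
where $Z_C$ solves the Stratonovich equation $\dd Z_C=Z_C\circ(Y_0\,\dd t+\dd W)$, $Z_C(0)=e$.
\end{Lem}

\noindent\textbf{Proof.}
By (L1) we may truncate and assume $|U_{n,k}|\leq\delta_n\to0$, without affecting (L2) or (L3). The sums converge by the Euclidean invariance principle. Realize $G$ as a closed group of unitriangular matrices. The product $Z_n$ solves $\dd Z_n(t)=Z_n(t-)\,\dd R_n(t)$, where $R_n$ is the partial sum process of
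$$
 \exp U_{n,k}-1=U_{n,k}+\tfrac12U_{n,k}^2+O(\delta_n|U_{n,k}|^2).
$$
The partial sums of the $U_{n,k}^2$ converge uniformly in probability to $\sum_{i,j}C_{ij}(t)Y_iY_j$, where $(Y_i)$ is an orthonormal basis of $V$. Moreover, $R_n$ is the sum of an $L^2$-bounded martingale and a nonrandom function of uniformly bounded variation. The theorem of Kurtz and Protter on stochastic differential equations \cite[Theorem 5.4]{KP} therefore gives joint convergence to the solution of the limiting It\^o equation. This is the stated Stratonovich equation.
\proofend

In the next two lemmas the $\zeta_{n,k}$ are arbitrary rowwise independent vectors in $\RR^m$, and $\zeta_n:=\sum_k\zeta_{n,k}+c_n$ with constants $c_n$. They are not assumed to be infinitesimal.

\begin{Lem}\label{MED}
Let $m_{n,k}$ be a coordinatewise median of $\zeta_{n,k}$, and put
$$
 \sigma_{n,k}^2:=\EE\min\{1,|\zeta_{n,k}-m_{n,k}|^2\}.
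$$
If $(\zeta_n)$ is tight, then $\sup_n\sum_k\sigma_{n,k}^2<\infty$. If $\zeta_n\to0$ in probability, then $\zeta_{n,k}=d_{n,k}+\eta_{n,k}+\rho_{n,k}$, where $(\eta_{n,k})$ is negligible, $(\rho_{n,k})$ is rare, and the $d_{n,k}$ are constants with $\sum_kd_{n,k}+c_n\to0$.
\end{Lem}

\noindent\textbf{Proof.}
We may take $m=1$. If $\zeta_{n,k}^s$ is a symmetrization of $\zeta_{n,k}$, then
$$
 \sum_k\EE(1-\cos\theta\zeta_{n,k}^s)\leq-\log|\EE\ee^{i\theta\zeta_n}|^2 .
$$
In the tight case the right side is bounded on some interval $|\theta|\leq\theta_0$, uniformly in $n$. In the second case it tends to $0$ uniformly there. Integrate over this interval, and use $\PP(|\zeta_{n,k}-m_{n,k}|\geq r)\leq2\PP(|\zeta_{n,k}^s|\geq r)$. We find that $\sum_k\sigma_{n,k}^2$ is bounded in the first case and tends to $0$ in the second.

In the second case choose $\delta_n\to0$ with $\delta_n^{-2}\sum_k\sigma_{n,k}^2\to0$. Let $\rho_{n,k}$ be the part of $\zeta_{n,k}-m_{n,k}$ on the event $\{|\zeta_{n,k}-m_{n,k}|>\delta_n\}$, and put $d_{n,k}:=\EE(\zeta_{n,k}-\rho_{n,k})$. Then $(\rho_{n,k})$ is rare and $(\eta_{n,k})$ is negligible. Their row sums tend to $0$ in probability, so $\sum_kd_{n,k}+c_n\to0$.
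\proofend

\begin{Lem}\label{JOINT}
Suppose that the pairs $(\xi_{n,k},\zeta_{n,k})$ are rowwise independent, that $C_n\to C$, and that $(W_n,\zeta_n)\Rightarrow(W,\zeta)$. Then $\zeta=I(h)+\zeta'$, where $h\in\cH^m$ and $\zeta'$ is independent of $W$.
\end{Lem}

\noindent\textbf{Proof.}
Absorbing the medians into $c_n$, we assume $m_{n,k}=0$. Fix $\theta\in\RR^m$ and a step function $f$ with rational break points. We drop the index $n$ and put
$$
 \alpha_k:=\la f(t_k),\xi_k\ra,\qquad\beta_k:=\la\theta,\zeta_k\ra,\qquad
 \hat\beta_k:=\beta_k\bone_{\{|\zeta_k|\leq1\}},\qquad s_k^2:=\EE|\xi_k|^2 .
$$
We have $\EE\alpha_k=0$, $|\alpha_k|=O(\vare_n)$ and
$$
 |\ee^{i\beta_k}-1|=O(\min\{1,|\zeta_k|\}),\qquad
 |\ee^{i\beta_k}-1-i\hat\beta_k|=O(\min\{1,|\zeta_k|^2\}).
$$
Expanding $\ee^{i\alpha_k}$ to second order therefore gives
$$
 \EE\ee^{i\alpha_k+i\beta_k}=\EE\ee^{i\beta_k}+r_k+O\big(\vare_n(s_k^2+\sigma_k^2)\big),
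 \qquad r_k:=-\tfrac12\EE\alpha_k^2-\EE\alpha_k\hat\beta_k .
$$
Here $r_k=O(s_k^2+s_k\sigma_k)$, $1-\EE\ee^{i\beta_k}=O(\sigma_k)$, $s_k=O(\vare_n)$ and $\sigma_k\leq1$. Consequently,
$$
 \EE\ee^{i\alpha_k+i\beta_k}=\ee^{r_k}\,\EE\ee^{i\beta_k}+O\big(\vare_n(s_k^2+\sigma_k^2)\big).
$$
By Lemma \ref{MED} the sums $\sum_k(s_k^2+\sigma_k^2)$ and $\sum_k|r_k|$ are bounded. Hence the products over $k$ of the left side and of the main term differ by $o(1)$.

We have $\sum_k\EE\alpha_k^2\to\|f\|^2$. Along a diagonal subsequence, $\sum_k\EE\alpha_k\hat\beta_k$ converges for all $f$ and $\theta$ as above. The limit is bilinear, and by the Cauchy--Schwarz inequality it is $O(\|f\|\,|\theta|)$. So it equals $(f,h_\theta)$, where $h_\theta=\sum_i\theta_ih_i$ with $h_i\in\cH$. Thus
$$
 \EE\ee^{iI(f)+i\la\theta,\zeta\ra}
 =\exp\big\{-\tfrac12\|f\|^2-(f,h_\theta)\big\}\,\EE\ee^{i\la\theta,\zeta\ra},
$$
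and this extends by continuity to all $f\in\cH$. Replace $f$ by $f-h_\theta$. The joint characteristic function of $I(f)$ and $\zeta-I(h)$ becomes $\ee^{-\|f\|^2/2}$ times a function of $\theta$, which proves the independence.
\proofend

\section{Fourier transform of the stochastic area}\label{FOURIER}

Fix a covariance path $C$ and a skew-symmetric operator $J$ on $V$. The stochastic area is
$$
 \cA:=\frac12\int_0^1\la JW,\dd W\ra .
$$
The It\^o and Stratonovich integrals agree here, because $\tr(JA(t))=0$. Define Hilbert--Schmidt operators on $\cH$ by
$$
 (Tf)(t):=J\int_0^tA(s)f(s)\,\dd s,\qquad K:=\tfrac12(T+T^*).
$$
One checks that $(T^*f)(t)=-J\int_t^1Af\,\dd s$. Let $\iota:V\to\cH$ be the inclusion of the constants, so that $\iota^*f=\int_0^1Af\,\dd s$. Then
\begin{equation}\label{TK}
 T=K+\tfrac12\iota J\iota^*,\qquad (Kv)(t)=J\big(C(t)-\tfrac12C(1)\big)v\quad(v\in V).
\end{equation}
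Let $\cD$ be the linear span of the continuous functions $K^lv$, where $l\geq0$ and $v\in V$. Let $\cM$ be its closure in $\cH$, and let $P$ be the orthogonal projection onto $\cM$. In complex expressions $(\cdot,\cdot)$ is extended bilinearly.

\begin{Lem}\label{AREA}
\begin{itemize}
 \item[{\rm(i)}] For $f\in\cH$ and $s\in\RR$,
 \begin{equation}\label{FT}
  \EE\ee^{is\cA+iI(f)}=D(s)\exp\Big\{-\frac12\big(f,(1-isK)^{-1}f\big)\Big\},
 \end{equation}
 where $D(s)\neq0$, and $D$ depends only on the nonzero eigenvalues of $K$, counted with multiplicity.
 \item[{\rm(ii)}] $K$ vanishes on $\cM^\perp$. The variables $W(1)$ and $\cA$ are functions of $(I(f))_{f\in\cM}$.
 \item[{\rm(iii)}] If $A(t)$ is invertible for almost every $t$ and $f\in\cM^\perp$, then $JA(t)f(t)=0$ for almost every $t$.
\end{itemize}
\end{Lem}

\noindent\textbf{Proof.}
The variable $\cA$ lies in the second Wiener chaos, and the It\^o isometry gives
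$$
 \EE\big(\cA\,I(f)I(g)\big)=\tfrac12\big((Tf,g)+(Tg,f)\big)=(Kf,g).
$$
If $(e_j)$ is an orthonormal eigenbasis of $K$ with eigenvalues $\kappa_j$, it follows that $\cA=\frac12\sum_j\kappa_j(I(e_j)^2-1)$. Integrating over the independent normal variables $I(e_j)$ yields \eqref{FT} with $D(s)=\prod_j(1-is\kappa_j)^{-1/2}\ee^{-is\kappa_j/2}$.

The space $\cM^\perp$ is invariant under $K$, and $\iota^*$ vanishes on it. By \eqref{TK} it is invariant under $T$, and $T=K$ there. Iterating the integral shows that $\|T^l\|\leq c^l/(l-1)!$. So the restriction of $T$ to $\cM^\perp$ is self-adjoint and has spectral radius zero, hence it is zero. This proves (ii). Under the assumption of (iii), the equality $Tf=0$ in $\cH$ means that the continuous function $Tf$ vanishes identically, and we differentiate it.
\proofend

The next statement describes what can be read off from the law at time $1$. Objects with a tilde belong to a second covariance path $\widetilde C$ and the same $J$.

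\begin{Pro}\label{READ}
Let $h\in\cH$, $\tilde h\in\widetilde\cH$, and let $\zeta',\tilde\zeta'$ be real random variables independent of $W,\widetilde W$, respectively. Suppose that
$$
 \big(W(1),\ \cA+I(h)+\zeta'\big)\quad\text{and}\quad
 \big(\widetilde W(1),\ \widetilde\cA+\widetilde I(\tilde h)+\tilde\zeta'\big)
$$
have the same law. Then:
\begin{itemize}
 \item[{\rm(i)}] $(u,K^lv)=(u,\widetilde K^lv)^\sim$ for all $u,v\in V$ and $l\geq0$;
 \item[{\rm(ii)}] there is a unitary $\mathcal U:\cM\to\widetilde\cM$ with $\mathcal UK^lv=\widetilde K^lv$ for all $l$ and $v$, and $\mathcal UPh=\widetilde P\tilde h$;
 \item[{\rm(iii)}] $I(h-Ph)+\zeta'$ and $\widetilde I(\tilde h-\widetilde P\tilde h)+\tilde\zeta'$ have the same law.
\end{itemize}
\end{Pro}

\noindent\textbf{Proof.}
By \eqref{FT}, the characteristic function of the first vector at $(u,s)$ is
\begin{equation}\label{CF}
 \EE\ee^{is\zeta'}\,D(s)\exp\Big\{-\frac12\big(u+sh,(1-isK)^{-1}(u+sh)\big)\Big\}.
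\end{equation}
For small $s$ it does not vanish. Dividing by its value at $u=0$, we see that the law determines the quadratic and the linear part in $u$ of the exponent. Expansion in powers of $s$ gives (i), and also $(K^lu,h)=(\widetilde K^lu,\tilde h)^\sim$. Since $(K^lu,K^{l'}v)=(u,K^{l+l'}v)$, assertion (ii) follows.

The operator $\mathcal U$ intertwines the restrictions of $K$ and $\widetilde K$, so $D=\widetilde D$ by Lemma \ref{AREA}. The same lemma gives
$$
 (h,(1-isK)^{-1}h)=(Ph,(1-isK)^{-1}Ph)+\|h-Ph\|^2,
$$
and the first term on the right is the same for both vectors. Now put $u=0$ in \eqref{CF} and cancel the common nonzero factors. This proves (iii).
\proofend

\section{Rigidity of the covariance and the proof of Theorem \ref{MAIN}}\label{PROOF}

We write $\mathrm{Id}$ for the identity operator of $V$. For the path $C(t)=t\,\mathrm{Id}$ we have $(Ku,Kv)=\frac1{12}\la Ju,Jv\ra$. The following lemma shows that this single identity is very restrictive.

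\begin{Lem}\label{RIGID}
Let $C$ be a covariance path with $C(1)=\mathrm{Id}$, and put $y(t):=C(t)-\frac12\mathrm{Id}$. If $J$ is skew-symmetric and
\begin{equation}\label{GRAM}
 \int_0^1y(t)J^\top A(t)J\,y(t)\,\dd t=\frac1{12}J^\top J,
\end{equation}
then $C(t)$ commutes with $\sgn J$ for every $t$.
\end{Lem}

\noindent\textbf{Proof.}
Put $\Theta:=\sgn J$ and $R:=|J|^{1/2}$, so that $J=R\Theta R$. Let $\Pi$ be the orthogonal projection onto the range of $J$. On this range $\Theta$ is orthogonal with $\Theta^2=-\mathrm{Id}$, and $R$ is invertible and commutes with $\Theta$. Consider the operators $p:=RyR$ and $q:=p'=RAR\geq0$ on the range of $J$. Their parts commuting and anticommuting with $\Theta$ are
$$
 p_\pm:=\tfrac12(p\pm\Theta^\top p\,\Theta),\qquad q_\pm:=\tfrac12(q\pm\Theta^\top q\,\Theta).
$$
Multiplying \eqref{GRAM} by $R$ on both sides and taking the trace gives
\begin{equation}\label{TRACE}
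 \int_0^1\tr\big(p^2(q_+-q_-)\big)\,\dd t=\frac1{12}\tr|J|^3 .
\end{equation}
An operator anticommuting with $\Theta$ has trace zero. Therefore
\begin{align*}
 \tr\big(p^2(q_+-q_-)\big)
 &=\tr\big((p_+^2+p_-^2)q_+\big)-\tr\big((p_+p_-+p_-p_+)q_-\big)\\
 &=\frac{\dd}{\dd t}\Big(\frac13\tr p_+^3-\tr(p_+p_-^2)\Big)+2\tr(p_-q_+p_-).
\end{align*}
Since $p(1)=-p(0)=\frac12|J|$, the part $p_-$ vanishes at both end points. The derivative thus integrates to $\frac1{12}\tr|J|^3$, and \eqref{TRACE} reduces to
$$
 \int_0^1\tr(p_-q_+p_-)\,\dd t=0 .
$$
As $0\leq q\leq2q_+$, this forces $qp_-=0$ almost everywhere. Then $\frac{\dd}{\dd t}\tr p_-^2=2\tr(qp_-)=0$, so $p_-\equiv0$. Hence $\Pi y\Pi$ commutes with $\Theta$, and so does its derivative $\Pi A\Pi$.

It remains to show that $r:=\Pi y\Pi^\perp$ vanishes, where $\Pi^\perp:=\mathrm{Id}-\Pi$. Multiplying \eqref{GRAM} by $\Pi^\perp$ on both sides gives $\int_0^1(Jr)^\top A(Jr)\,\dd t=0$, so $AJr=0$ almost everywhere. Since $\Pi A\Pi$ commutes with $\Theta$, we get $\Pi A\Pi|J|r=0$. Thus $(|J|r)^\top A(|J|r)=0$, and therefore $A|J|r=0$. It follows that
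$$
 \frac{\dd}{\dd t}\tr\big(r^\top|J|r\big)=2\tr\big(\Pi^\perp A|J|r\big)=0 .
$$
As $r(0)=0$, we conclude that $r\equiv0$.
\proofend

From now until the end of this section we use the setting of Theorem \ref{MAIN}, and $a$ is the $V$-component of $Y_0$. For $\lambda\in\Lambda$, the objects of Section \ref{FOURIER} built from $J_\lambda$ carry the subscript $\lambda$. The Campbell--Hausdorff formula and integration by parts show that $\log Z_C(1)$ has $V$-component $a+W(1)$, and that
\begin{equation}\label{LEVEL2}
 \lambda\big(\log Z_C(1)\big)=\lambda(Y_0)+\cA_\lambda+I(h^0_\lambda),\qquad
 h^0_\lambda(t):=(t-\tfrac12)J_\lambda a .
\end{equation}

\begin{Pro}\label{LAYER}
Assume {\rm(R)}. Let $j\geq1$, and let $C$ be a covariance path with $C(1)=\mathrm{Id}$. If $j\geq2$, assume also that $C(t)=t\,\mathrm{Id}$. Let $\zeta=I(h)+\zeta'$ take values in $\fg_{j+1}/\fg_{j+2}$, with $\zeta'$ independent of $W$. If $Z_C(1)\exp\zeta$ and $Z(1)$ have the same law in $G/G_{j+2}$, then $C(t)=t\,\mathrm{Id}$ and $\zeta=0$ almost surely.
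\end{Pro}

\noindent\textbf{Proof.}
Since $\zeta$ is central in $\fg/\fg_{j+2}$, we have $\log(Z_C(1)\exp\zeta)=\log Z_C(1)+\zeta$ there.

Let $j=1$. Fix $\lambda\in\Lambda$ and write $\lambda(\zeta)=I(h_\lambda)+\zeta'_\lambda$. By \eqref{LEVEL2}, Proposition \ref{READ} applies to the triples
$$
 (C,\ h^0_\lambda+h_\lambda,\ \zeta'_\lambda)\qquad\text{and}\qquad(t\,\mathrm{Id},\ h^0_\lambda,\ 0).
$$
Its part (i) with $l=2$ is, by \eqref{TK}, the identity \eqref{GRAM} for $J_\lambda$. By Lemma \ref{RIGID} and (R), each $C(t)$ is scalar. Since $\tr C(t)=dt$, we get $C(t)=t\,\mathrm{Id}$. The unitary in Proposition \ref{READ}(ii) is now the identity, so $P_\lambda h_\lambda=0$. Moreover, $h^0_\lambda=K_\lambda a\in\cM_\lambda$. Part (iii) then says that $I(h_\lambda)+\zeta'_\lambda$ has the law of $0$. As $\lambda$ was arbitrary, $\zeta=0$.

Let $j\geq2$. Fix a linear functional $\theta$ on $\fg/\fg_{j+2}$, put $w:=\theta(\log Z_C(1))$, and write $\theta(\zeta)=I(h_\theta)+\zeta'_\theta$. The variable $w$ has all moments, and $w+\theta(\zeta)$ has the same law as $w$. Hence $\zeta'_\theta\in L^2$ and $\EE\zeta'_\theta=0$. For $u\in V$, $s\in\RR$ and $\lambda\in\Lambda$ put
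$$
 F:=\exp\big\{is\cA_\lambda+iI(u+sh^0_\lambda)\big\}.
$$
By \eqref{LEVEL2}, $F$ is a function of $Z_C(1)$ modulo $G_3$, and multiplication by $\exp\zeta$ does not change this class. The equality of the laws therefore gives $\EE\big((w+\theta(\zeta))F\big)=\EE(wF)$. Using the independence of $\zeta'_\theta$, and differentiating \eqref{FT} in the direction $h_\theta$, we obtain
$$
 0=\EE\big(I(h_\theta)F\big)=i\,\big(h_\theta,(1-isK_\lambda)^{-1}(u+sh^0_\lambda)\big)\,\EE F .
$$
Here $\EE F\neq0$. Taking the part linear in $u$ and expanding in $s$ shows that $h_\theta\perp\cM_\lambda$. By Lemma \ref{AREA}(iii), $h_\theta(t)\in\bigcap_\lambda\ker J_\lambda$ for almost every $t$.

The orthogonal projection onto this intersection commutes with every $\sgn J_\lambda$, so it is scalar by (R). It is not the identity, because $G$ is not Abelian. Hence $h_\theta=0$. Finally, $\zeta'_\theta$ is centred and independent of $w$, and $w+\zeta'_\theta$ has the same variance as $w$. So $\zeta'_\theta=0$.
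\proofend

\noindent\textbf{Proof of Theorem \ref{MAIN}.}
The partial products of the $\exp U_{n,k}$ are the $S_{n,k}g_{n,k}^{-1}$. So (ii) implies (iii) by Lemma \ref{FCLT}. Since $g_{n,k_n}\to e$, (iii) implies (i).

Assume (i). Then \eqref{HOR} holds with $\Sigma=\mathrm{Id}$, and we use the variables and the clock of Section \ref{PREL}. We prove the following statement by induction on $j\geq1$.

\smallskip
\noindent$(\mathrm P_j)$ \ \emph{There are nonrandom $g_{n,k}$ with $g_{n,0}=e$ and $g_{n,k_n}\to e$ in $G/G_{j+1}$ such that
\begin{equation}\label{DEC}
 \log\big(g_{n,k-1}X_{n,k}g_{n,k}^{-1}\big)=\tau_{n,k}Y_0+\xi_{n,k}+\eta_{n,k}+\rho_{n,k}+\zeta_{n,k},
\end{equation}
where $(\eta_{n,k})$ is negligible, $(\rho_{n,k})$ is rare and $\zeta_{n,k}\in\fg_{j+1}$. If $j\geq2$, then also $C_n(t)\to t\,\mathrm{Id}$.}
\smallskip

For $j=1$ take $g_{n,k}:=\exp(b_{n,1}+\dots+b_{n,k}-t_{n,k}a)$. The $V$-component of the left side of \eqref{DEC} is then $\tau_{n,k}a+x_{n,k}-b_{n,k}$. So $(\mathrm P_1)$ holds with $\eta_{n,k}=0$ and $\rho_{n,k}=x_{n,k}-b_{n,k}-\xi_{n,k}$.

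Assume $(\mathrm P_j)$, and calculate in $G/G_{j+2}$, where the image of $G_{j+1}$ is central. Write $g_{n,k_n}=g_n'\exp c_n$ with $g_n'\to e$ and $c_n\in\fg_{j+1}$. With probability tending to one, all $\rho_{n,k}$ in the row vanish, and then
$$
 S_n=Z_n\,g_n'\exp\zeta_n,\qquad
 Z_n:=\prod_k\exp(\tau_{n,k}Y_0+\xi_{n,k}+\eta_{n,k}),\qquad
 \zeta_n:=\sum_k\zeta_{n,k}+c_n .
$$
Every subsequence has a further subsequence along which $C_n$ tends to a covariance path $C$. Along it, Lemma \ref{FCLT} gives $(W_n,Z_n)\Rightarrow(W,Z_C(1))$. Since $(S_n)$ is tight, $(\zeta_n)$ is tight in $\fg_{j+1}/\fg_{j+2}$. Passing to a subsequence again, we get
$$
 (W_n,Z_n,\zeta_n)\Rightarrow(W,Z_C(1),\zeta).
$$
By Lemma \ref{JOINT}, $\zeta=I(h)+\zeta'$ with $\zeta'$ independent of $W$. By (i), $Z_C(1)\exp\zeta$ has the law of $Z(1)$ in $G/G_{j+2}$. Proposition \ref{LAYER} now gives $C(t)=t\,\mathrm{Id}$ and $\zeta=0$. The initial subsequence was arbitrary. Therefore, along the whole sequence, $C_n(t)\to t\,\mathrm{Id}$ and $\zeta_n\to0$ in probability in $\fg_{j+1}/\fg_{j+2}$.

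Identify this quotient with a complement of $\fg_{j+2}$ in $\fg_{j+1}$. By Lemma \ref{MED}, modulo $\fg_{j+2}$,
$$
 \zeta_{n,k}=d_{n,k}+\eta'_{n,k}+\rho'_{n,k},\qquad\sum_kd_{n,k}+c_n\to0,
$$
with $(\eta'_{n,k})$ negligible and $(\rho'_{n,k})$ rare. Replace $g_{n,k}$ by $\exp(d_{n,1}+\dots+d_{n,k})\,g_{n,k}$. Modulo $\fg_{j+2}$, this subtracts $d_{n,k}$ from the left side of \eqref{DEC}, and the new $g_{n,k_n}$ tends to $e$ in $G/G_{j+2}$. Thus $(\mathrm P_{j+1})$ holds, with $\eta_{n,k}+\eta'_{n,k}$ and $\rho_{n,k}+\rho'_{n,k}$ as its negligible and rare terms.

Take $j\geq2$ with $\fg_{j+1}=0$. Then $(g_{n,k})$ is a centring, and
$$
 U_{n,k}=\tau_{n,k}Y_0+\xi_{n,k}+\eta_{n,k}+\rho_{n,k}.
$$
The first three terms are uniformly small, which gives (L1). Removing the rare term changes each truncated moment by $O(\PP(\rho_{n,k}\neq0))$. So (L2) holds because $\xi_{n,k}$ and $\eta_{n,k}$ are centred, and (L3) holds because $C_n(t)\to t\,\mathrm{Id}$. This proves (ii).

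Finally, let $Y_0=0$ and let the $X_{n,k}$ be symmetric. Then $b_{n,k}=0$. Inductively, every random term in \eqref{DEC} is an odd function of $\log X_{n,k}$, so the medians can be taken to be $0$, and $d_{n,k}=0$. Hence $g_{n,k}=e$ at every stage.
\proofend

\begin{Rem}\label{RREM}
Suppose that the space $\{J_\lambda:\lambda\in\Lambda\}$ is spanned by partial isometries. This is so for groups of Heisenberg type with their canonical inner product. It is also so, for any inner product, if the space is spanned by operators of rank two, as it is for $d\leq3$, for free nilpotent groups and for unitriangular groups. An operator then commutes with all $\sgn J_\lambda$ if and only if it commutes with all $J_\lambda$. Taking eigenspaces, (R) says exactly that there is no nontrivial orthogonal splitting $V=V'\oplus V''$ with $[V',V'']\subset\fg_3$.

In such a splitting, the range of any $J_\lambda$ of rank two lies in $V'$ or in $V''$. For free nilpotent groups, for unitriangular groups and for $d=2$, there is a chain of such planes which spans $V$ and in which consecutive planes meet. So there is no splitting, and (R) holds.

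Conversely, let $G$ be stratified with first layer $V$, let $Y_0=0$, and suppose that a splitting exists. Then $[V',V'']=0$, and $Z=Z'Z''$ for independent commuting Brownian motions driven by $V'$ and $V''$. Form the $n$th row from $n$ equal-time increments of $Z'$ on $[0,1]$, followed by $n$ such increments of $Z''$. Then (i) holds. But (iii) fails, since the horizontal covariance of $S_{n,n}$ is a nontrivial projection. So, for sub-Laplacians in the class described above, (R) is necessary as well as sufficient for the conclusion of Theorem \ref{MAIN}.

We do not know whether, outside this class, the absence of a splitting can replace (R). Nor do we treat, in step three or more, generators with more than $d$ independent diffusion directions.
\end{Rem}

\section{Limit laws on groups of step two}\label{TWO}

In this section $\fg_3=0$, and the array is horizontally infinitesimal. Assume \eqref{HOR}. Write $\log X_{n,k}=x_{n,k}+z_{n,k}$ with $z_{n,k}\in\fg_2$. Put $B_{n,k}:=b_{n,1}+\dots+b_{n,k}$ and
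\begin{equation}\label{ZETA}
 \zeta_{n,k}:=z_{n,k}+\tfrac12[B_{n,k-1},b_{n,k}]
   +\tfrac12[B_{n,k-1}+B_{n,k}-B_{n,k_n},\,\xi_{n,k}],\qquad
 \zeta_n:=\sum_k\zeta_{n,k}.
\end{equation}
Thus $\zeta_n$ is an explicit sum of independent vectors. With probability tending to one, $x_{n,k}=b_{n,k}+\xi_{n,k}$ for all $k$, and then
$$
 \log S_n=B_{n,k_n}+W_n(1)+\frac12\sum_{j<k}[\xi_{n,j},\xi_{n,k}]+\zeta_n .
$$
By Lemma \ref{FCLT}, $(S_n)$ is tight if and only if $(\zeta_n)$ is tight. In that case Lemmas \ref{FCLT} and \ref{JOINT} show that every subsequence has a further subsequence along which
\begin{equation}\label{SUB}
 \begin{gathered}
 C_n\to C',\qquad(W_n,\zeta_n)\Rightarrow\big(W,\,I(h')+\zeta''\big),\\
 \log S_n\Rightarrow a+W(1)+\frac12\int_0^1[W,\dd W]+I(h')+\zeta''.
 \end{gathered}
\end{equation}
Here $W$ has the covariance path $C'$, and $\zeta''$ is independent of $W$.

A \emph{Gaussian measure} is the law at time $1$ of a Brownian motion on $G$ with arbitrary constant drift and covariance.

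\begin{Thm}\label{STEP2}
Let $G$ have step two. Suppose that the row products of a horizontally infinitesimal array converge to a Gaussian measure with nonzero horizontal covariance. Then $(\zeta_n)$ is tight, and all its limit laws are normal. If the $\zeta_{n,k}$ are infinitesimal, then $\sum_k\PP(|\zeta_{n,k}|>\vare)\to0$ for all $\vare>0$. In particular, if the array is symmetric and infinitesimal, then $\sum_k\PP(X_{n,k}\notin O)\to0$ for every neighbourhood $O$ of $e$.
\end{Thm}

\noindent\textbf{Proof.}
The $\fg_2$-component of the process driving the Gaussian measure is a linear function of its horizontal component plus an independent Brownian motion with drift. So, as in \eqref{LEVEL2}, the horizontal part and the $\lambda$-coordinate of this measure have the joint law of
$$
 \big(a+\widetilde W(1),\ \widetilde\cA_\lambda+\widetilde I(\tilde h)+\tilde\zeta'\big),
$$
with $\tilde\zeta'$ normal. Compare this with \eqref{SUB}. By Proposition \ref{READ}(iii), the characteristic function of $\lambda(\zeta'')$ is a quotient of two normal characteristic functions, so $\lambda(\zeta'')$ is normal. This holds for all $\lambda$, so $I(h')+\zeta''$ is normal. The second assertion follows from the classical criterion \cite[Theorem 5.15]{KAL}, applied along subsequences. For symmetric arrays $b_{n,k}=0$ and $\zeta_{n,k}=z_{n,k}$, which gives the last assertion.
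\proofend

Now let $G=\HH$, $V=\RR^2$ and $J=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. Take $a\in\RR^2$, a covariance path $C$, an element $h$ of the space $\cM$ belonging to $C$, and a probability measure $\nu$ on $\RR$. Define
$$
 \mu[a,C,h,\nu]:=\text{the law of }\big(a+W(1),\ \cA+I(h)+\zeta'\big),
$$
where $\zeta'$ has law $\nu$ and is independent of $W$. By Lemma \ref{AREA}(iii), $\cM=\cH$ whenever $A(t)$ is invertible almost everywhere.

We use the uniqueness theorem of de Branges \cite{DB} (see also \cite[Chapter 5]{REM}) in the following form.

\smallskip
\emph{Let $A$ be a measurable function on $[0,1]$ with values in the real positive semidefinite $2\times2$ matrices, with constant positive trace. Let $M(t,z)$ solve $\partial_tM=zJA(t)M$, $M(0,z)=\mathrm{Id}$. Then the entire function $z\mapsto M(1,z)$ determines $A$ almost everywhere.}

\begin{Thm}\label{CLASS}
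Let $\mu$ be a probability measure on $\HH$ with horizontal marginal $\mathcal N(a,\Sigma)$, $\Sigma\neq0$.
\begin{itemize}
 \item[{\rm(i)}] $\mu$ is the limit of the row products of a horizontally infinitesimal array if and only if $\mu=\mu[a,C,h,\nu]$ for some $C$, $h$, $\nu$. The array can then be chosen infinitesimal.
 \item[{\rm(ii)}] The parameters $C$, $h$, $\nu$ are uniquely determined by $\mu$.
 \item[{\rm(iii)}] A horizontally infinitesimal array satisfies $S_n\Rightarrow\mu[a,C,h,\nu]$ if and only if \eqref{HOR} holds, $C_n\to C$, and
 \begin{equation}\label{CRIT}
  \Big(\sum_k\la f(t_{n,k}),\xi_{n,k}\ra,\ \zeta_n\Big)\Rightarrow\big(I(f),\ I(h)+\zeta'\big)
  \qquad\text{for all }f\in\cD .
 \end{equation}
 If $A(t)$ is invertible almost everywhere, the last two conditions can be replaced by $(W_n,\zeta_n)\Rightarrow(W,I(h)+\zeta')$.
\end{itemize}
\end{Thm}

\noindent\textbf{Proof.}
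(i) By Lemma \ref{AREA}(ii), the limit law of $S_n$ in \eqref{SUB} is
\begin{equation}\label{LIMIT}
 \mu[a,C',Ph',\nu'],\qquad\text{where $\nu'$ is the law of $I(h'-Ph')+\zeta''$.}
\end{equation}
This proves necessity. Conversely, the continuous process
$$
 \Big(W(t),\ \int_0^t\big\la\tfrac12JW+h+\tfrac12Ja,\ \dd W\big\ra\Big)
$$
has independent increments in $\HH$. Take its increments over $n$ equal intervals, followed by $n$ factors $(a/n,0)$ and the factor $(0,0,\zeta')$. The product has law $\mu[a,C,h,\nu]$. To make the array infinitesimal, replace the last factor by $n^2$ factors $(1/n,0,0)$, the factor $(0,\zeta'/n,0)$ and $n^2$ factors $(-1/n,0,0)$. Their product is $(0,\zeta'/n,\zeta')$.

(ii) By Proposition \ref{READ}(i), $\mu$ determines $Q(z):=\iota^*(1-zK)^{-1}\iota$ for small $z$. Put $L(z):=\iota^*(1-zT)^{-1}\iota$. The resolvent identity and \eqref{TK} give
$$
 L(z)=Q(z)+\tfrac z2\,Q(z)JL(z),
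$$
so $Q$ determines $L$ near $0$. The differential equation for $M$ says that $(1-zT)M(\cdot,z)v=v$ for $v\in\RR^2$. Hence
$$
 M(1,z)=\mathrm{Id}+zJ\int_0^1A(t)M(t,z)\,\dd t=\mathrm{Id}+zJL(z).
$$
So $\mu$ determines $M(1,\cdot)$ near $0$, and therefore everywhere. By de Branges' theorem it determines $C$. Parts (ii) and (iii) of Proposition \ref{READ} then determine $h$ and $\nu$.

(iii) In \eqref{SUB}, uniform approximation by step functions shows that $\sum_k\la f(t_{n,k}),\xi_{n,k}\ra$ converges to $I(f)$ jointly with $\zeta_n$, for every continuous $f$.

Suppose $S_n\Rightarrow\mu[a,C,h,\nu]$. By \eqref{LIMIT} and (ii), every subsequential limit in \eqref{SUB} has $C'=C$, $Ph'=h$ and $\nu'=\nu$. For $f\in\cD$, the variable $I(h'-Ph')+\zeta''$ is independent of $(I(f),I(h))$. This gives $C_n\to C$ and \eqref{CRIT}.

Conversely, assume the three conditions. Then $(\zeta_n)$ is tight, and $C'=C$ in \eqref{SUB}. By \eqref{CRIT},
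$$
 \ee^{-\|f+sPh'\|^2/2}\,\widehat{\nu'}(s)=\ee^{-\|f+sh\|^2/2}\,\widehat\nu(s),\qquad f\in\cD,\quad s\in\RR .
$$
For small $s\neq0$, the dependence on $f$ gives $Ph'=h$. Then $\nu'=\nu$. So every subsequential limit of $S_n$ is $\mu[a,C,h,\nu]$.

If $A(t)$ is invertible almost everywhere, then $P$ is the identity. The equalities $C'=C$, $Ph'=h$, $\nu'=\nu$ then say exactly that the limit of $(W_n,\zeta_n)$ in \eqref{SUB} has the law of $(W,I(h)+\zeta')$.
\proofend

Every Gaussian measure on $\HH$ with nonzero horizontal covariance is among the laws $\mu[a,C,h,\nu]$. So Theorem \ref{CLASS}(iii) is a Lindeberg--Feller theorem for each of them. It reduces the problem on $\HH$ to conditions on ordinary sums of independent vectors.

\section{Convolution of Gaussian measures}

As in \cite{BP}, a Gaussian measure on $\HH$ is described by its drift $(a_1,a_2,a_3)$ and its covariance matrix $(b_{j,k})_{1\leq j,k\leq3}$. It is absolutely continuous if and only if the block $\Sigma=(b_{j,k})_{1\leq j,k\leq2}$ is invertible. Its \emph{noncentral parameters} are all the parameters except $a_3$ and $b_{3,3}$. If the noncentral parameters of two such measures are positively proportional, their convolution is Gaussian, and the parameters add \cite[Section 6]{BP}. Call a finite sequence of absolutely continuous Gaussian measures \emph{reduced} if no two neighbours are proportional in this sense. By merging neighbours, any finite sequence can be reduced without changing its convolution product.

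\begin{Thm}\label{CONV}
Let $\mu_1,\dots,\mu_l$ and $\mu_1',\dots,\mu_{l'}'$ be reduced sequences. Then
$$
 \mu_1*\dots*\mu_l=\mu_1'*\dots*\mu_{l'}'
$$
if and only if $l=l'$, the measures $\mu_i$ and $\mu_i'$ have the same noncentral parameters for every $i$, and the sums of the $a_3$ and of the $b_{3,3}$ are the same for the two sequences.
\end{Thm}

\noindent\textbf{Proof.}
Let $a^{(i)}\in\RR^2$ be the horizontal drift of $\mu_i$, and let $\Sigma_i$ be its horizontal covariance. Put $\beta_i:=\Sigma_i^{-1}(b^{(i)}_{1,3},b^{(i)}_{2,3})^\top$. Divide $[0,1]$ into consecutive intervals with lengths $\tau_i$ proportional to $\tr\Sigma_i$. On the $i$th interval put
$$
 A(t):=\Sigma_i/\tau_i,\qquad m'(t):=a^{(i)}/\tau_i,\qquad\beta(t):=\beta_i,
$$
and let $m(0)=0$. Run the Brownian motion belonging to $\mu_i$ on the $i$th interval at speed $1/\tau_i$. The horizontal part of the resulting process is $m+W$, and
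$$
 \frac12\int_0^1\la J(m+W),\dd m+\dd W\ra
 =\cA+I\big(J(m-\tfrac12m(1))\big)+\frac12\int_0^1\la Jm,\dd m\ra .
$$
Hence $\mu_1*\dots*\mu_l=\mu[m(1),C,h,\nu]$, where $h=J(m-\frac12m(1))+\beta$, and $\nu$ is normal with mean and variance
$$
 \sum_ia_3^{(i)}+\frac12\int_0^1\la Jm,\dd m\ra
 \qquad\text{and}\qquad
 \sum_i\big(b_{3,3}^{(i)}-\la\beta_i,\Sigma_i\beta_i\ra\big).
$$
This proves sufficiency.

By Theorem \ref{CLASS}(ii), the product determines $A$, $h$ and $\nu$. Outside finitely many points we have $h'=Jm'$, so it determines $m$, and then $\beta$. For a reduced sequence, the step function $(A,m',\beta)$ jumps at every division point. So it determines $l$, the $\tau_i$ and all the noncentral parameters. The two sums are then read off from $\nu$.
\proofend

In particular, a convolution of any number of absolutely continuous Gaussian measures on $\HH$ is Gaussian only if the noncentral parameters of all the factors are proportional. For two factors this is the absolutely continuous case of \cite[Theorem 1.1]{BP}.

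\begin{Rem}\label{CRAMER}
The horizontal infinitesimality in Theorem \ref{MAIN} cannot be dropped, even if the factors are allowed to be Gaussian blocks. For a standard planar Wiener process, L\'evy's formula \cite{LEV} reads
$$
 \EE\big(\ee^{2is\cA}\,\big|\,W(1)=x\big)
 =\frac{s}{\sinh s}\,\exp\Big\{-\frac{|x|^2}2\,(s\coth s-1)\Big\}.
$$
Since $s\coth s-1=\sum_{k\geq1}2s^2/(s^2+\pi^2k^2)$, the second factor is itself a characteristic function for every $x$. The first factor belongs to a logistic law and does not depend on $x$. So the heat kernel measure on $\HH$ is the convolution of a probability measure $\mu'$ with a non-normal law on the centre, and Cram\'er's theorem fails on $\HH$. Theorem \ref{CLASS}(ii) shows that $\mu'$ is not the limit of any horizontally infinitesimal array. Indeed, otherwise the heat kernel measure would have a parameter $\nu$ with a logistic factor, whereas its $\nu$ is the point mass at $0$.
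\end{Rem}

\end{document}
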